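\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\fq}{\mathbb F_q}
\newcommand{\fp}{\mathbb F_p}
\newcommand{\EM}{\mathcal M}
\newcommand{\EN}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Sc}{\operatorname{Sc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\geo}{\pi_1^{\mathrm{geo}}}

\begin{document}

\title[Divisor sums in short intervals]{A short proof of the variance formula for divisor sums in $\fq[t]$}
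\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Keating, Rodgers, Roditty-Gershon and Rudnick which expresses the variance of the $k$th divisor function in short intervals of $\fq[t]$, for large $q$, as an integral over the unitary group. We obtain their full range and their error term, uniformly in the characteristic. Their proof rests on an equidistribution theorem of Katz. We quote only general theorems on $L$-functions and $\ell$-adic cohomology, and reduce the problem to two elementary computations with the sum $\sum_x\chi(1-xt)$: its fourth moment and its $p$-adic valuation.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to simplify the proof of the principal result of \cite{KRRR}, including the equidistribution statement which is quoted there and which carries most of the difficulty.

\subsection{Classical theory}
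Over the integers, the mean square of the remainder in sums of the divisor function $d_k$ over short intervals is understood for $k=2$; see Ivi\'c \cite{Ivic}. For $k\ge3$, Lester \cite{Lester} has an asymptotic formula for a restricted range of lengths, conditional when $k>3$. Keating, Rodgers, Roditty-Gershon and Rudnick \cite{KRRR} conjectured a formula for all $k$, guided by the following theorem for polynomials over a finite field.

\subsection{Divisor functions in $\fq[t]$}
Fix $k\ge2$ and let $q$ be a power of a prime $p$. Write $\EM_n$ for the monic polynomials of degree $n$ in $\fq[t]$, and $d_k(f)$ for the number of ordered $k$-tuples of monic polynomials with product $f$. For $A\in\EM_n$ and $0\le h\le n$ put
\[
\EN_{d_k}(A;h)=\sum_{\substack{f\in\EM_n\\ \deg(f-A)\le h}}d_k(f),\qquad H=q^{h+1},
\]
and let $\Var(\EN_{d_k})$ be the variance of this sum when $A$ is uniform in $\EM_n$.

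For an $N\times N$ matrix $U$ write $\det(1+xU)=\sum_j\Sc_j(U)x^j$. The coefficient of $x^n$ in $\det(1+xU)^k$ is
\begin{equation}\label{Phi}
\Phi(U)=\sum_{\substack{j_1+\dots+j_k=n\\0\le j_1,\dots,j_k\le N}}\Sc_{j_1}(U)\cdots\Sc_{j_k}(U)=\tr\wedge^n(U^{\oplus k}).
\end{equation}
With $dU$ the Haar probability measure, set
\[
I_k(n;N)=\int_{U(N)}|\Phi(U)|^2\,dU .
\]

\begin{theorem}\label{main}
\textup{(i)} If $0\le h\le\min(n-5,(1-\frac1k)n-2)$, then for all prime powers $q$,
\[
\Var(\EN_{d_k})=H\cdot I_k(n;n-h-2)+O\Big(\frac H{\sqrt q}\Big),
\]
with an implied constant depending only on $n$ and $k$.

\textup{(ii)} If $\lfloor(1-\frac1k)n\rfloor-1\le h\le n$, then $\Var(\EN_{d_k})=0$.
\end{theorem}

This is \cite[Theorem 1.2]{KRRR}, except that at $h=\lfloor(1-\frac1k)n\rfloor-1$ only the bound $O(H/\sqrt q)$ is asserted there.

\subsection{Earlier work}
The proof in \cite{KRRR} passes to even Dirichlet characters modulo $t^{n-h}$, using formulas of Keating and Rudnick \cite{KR,KRsf}. It then applies the theorem of Katz \cite{Katz}, proved through the theory of big Witt vectors, that the Frobenius classes of these characters equidistribute in the projective unitary group. Rodgers' extension to other arithmetic functions \cite{Rodgers} uses the same theorem.

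Sawin \cite{Sawin}, following Katz's method, proved a much more general equidistribution theorem in fixed characteristic. He parametrizes the characters using class field theory and Brylinski's conductor formula. He identifies the monodromy group by a theorem of Guralnick and Tiep, which depends on the classification of finite simple groups.

Without equidistribution, Hast and Matei \cite{HM} obtained upper bounds of order $H$ for variances of this kind. For $k=2$ there is an exact formula due to Gorodetsky, with another proof by Yiasemides; see \cite{Yia}.

\subsection{The present proof}
We keep Katz's plan: put the characters into an algebraic family, show that its monodromy group is large, and apply Deligne's theorem. In particular the proof is not elementary. The simplification is in the four steps specific to the problem.
\begin{enumerate}
\item The passage to characters is one application of Parseval's identity (Lemma~\ref{parseval}).
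\item The characters are given in every characteristic by one formula involving a $p$-adic logarithm (Lemma~\ref{param}). This needs no decomposition of the big Witt vectors, no reciprocity map and no explicit conductor formula.
\item Finite monodromy is excluded by one congruence over the prime field (Lemma~\ref{val}). We use no classification of finite groups or of Lie algebras, and no earlier monodromy computation.
\item The monodromy argument is carried out with $p$ fixed, and its constants are never estimated. Uniformity in $p$ follows afterwards, because the variance counts points on varieties of bounded degree (\S\ref{sec:proof}).
\end{enumerate}

Each step adapts a known idea. The characters are those of Hayes \cite{Hayes}, and the reversal $f\mapsto f^*$ is used as in \cite{KR}. Fan and Han \cite{FH} used $p$-adic lifts to prescribe coefficients of polynomials in small characteristic. The dichotomy drawn from the fourth moment is Larsen's alternative \cite{KatzLarsen}, whose short proof we include. That finite monodromy forces integral traces is a standard tool in Katz's work. For additive characters of polynomials it is combined with Stickelberger-type valuations in, for instance, \cite{HRL}.

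The results we quote are Theorems~\ref{weil} and \ref{lang}--\ref{bombieri}, together with the Grothendieck trace formula and the Grothendieck--Ogg--Shafarevich formula.

\section{Short intervals and characters}

If $h\ge n-1$, then $\EN_{d_k}(A;h)$ does not depend on $A$ and there is nothing to prove. So assume $h\le n-2$, and put
\[
m=n-h-1,\qquad N=m-1 .
\]

\subsection{An exact expression for the variance}
Let $G$ be the multiplicative group of elements of $\fq[t]/(t^{m+1})$ with constant term $1$. It has order $q^m$. For monic $f$ set $f^*=t^{\deg f}f(1/t)$, so that $(fg)^*=f^*g^*$. For a character $\chi$ of $G$ define
\[
L(u,\chi)=\sum_{f\ \mathrm{monic}}\chi(f^*)u^{\deg f},\qquad
M(\chi)=\sum_{f\in\EM_n}d_k(f)\chi(f^*).
\]
Thus $M(\chi)$ is the coefficient of $u^n$ in $L(u,\chi)^k$.

\begin{lemma}\label{parseval}
$\Var(\EN_{d_k})=q^{-2m}\sum_{\chi\ne1}|M(\chi)|^2$.
\end{lemma}
\begin{proof}
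The class of $f^*$ in $G$ records the $m$ coefficients of $f$ after the leading one. The short intervals are therefore the fibres of the surjection $\EM_n\to G$, and each has $H=q^{n-m}$ elements. So $\EN_{d_k}$ is a function on $G$, with Fourier transform $M$. The claim is Parseval's identity.
\end{proof}

\subsection{The sums $M(\chi)$}
For $\chi\ne1$, let $j\le m$ be the least integer such that $\chi$ is trivial on the elements congruent to $1$ modulo $t^{j+1}$. Call $\chi$ \emph{primitive} if $j=m$. The characters which are not primitive, the trivial one included, number $q^{m-1}$.

As $f$ runs over $\EM_d$, $f^*$ runs over the polynomials of degree at most $d$ with constant term $1$. Hence $(1-u)L(u,\chi)$ is the usual $L$-function of $\chi$, viewed as a primitive even Dirichlet character modulo $t^{j+1}$. The Riemann Hypothesis for curves then takes the following form.

\begin{theorem}[Weil; see {\cite[\S3]{KR}}]\label{weil}
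For $\chi\neq1$ and $j$ as above, there is $\Theta_\chi\in U(j-1)$ such that $L(u,\chi)=\det(1-u\sqrt q\,\Theta_\chi)$.
\end{theorem}

In particular $\deg L(u,\chi)\le N$, so $M(\chi)=0$ for every $\chi\ne1$ when $n>kN$. For integer $h$ this inequality is equivalent to $h\ge\lfloor(1-\frac1k)n\rfloor-1$. This proves Theorem~\ref{main}(ii).

In general, $M(\chi)=(-\sqrt q)^n\Phi(\Theta_\chi)$ for primitive $\chi$, and $M(\chi)\ll_{n,k}q^{n/2}$ for all $\chi\ne1$. Lemma~\ref{parseval} gives
\begin{equation}\label{reduction}
\frac{\Var(\EN_{d_k})}H=\frac1{q^m}\sum_{\chi\ \mathrm{primitive}}|\Phi(\Theta_\chi)|^2+O_{n,k}\Big(\frac1q\Big).
\end{equation}
From now on we assume $h\le n-5$, that is, $m\ge4$.

\section{Character sums}

\subsection{A formula for the characters}
Let $\Q_q$ be the unramified extension of $\Q_p$ with residue field $\fq$, let $\Z_q$ be its ring of integers, and let $\Tr_q$ be its trace to $\Q_p$. Write $[x]\in\Z_q$ for the Teichm\"uller lift of $x\in\fq$. Let $e$ be the character of $\Q_p/\Z_p$ with $e(a/p^j)=\exp(2\pi\mathrm i\,a/p^j)$ for $a\in\Z$.

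Given $F\in G$, choose a lift $\widetilde F\in1+t\Z_q[t]$ and expand $-\log\widetilde F=\sum_{i\ge1}\lambda_it^i$ in $\Q_q[[t]]$. For $b=(b_1,\dots,b_m)\in\fq^m$ set
\begin{equation}\label{chib}
\chi_b(F)=e\Big(\frac1p\Tr_q\sum_{i=1}^m[b_i]\lambda_i\Big).
\end{equation}

\begin{lemma}\label{param}
The map $b\mapsto\chi_b$ is a bijection from $\fq^m$ to the characters of $G$, and $\chi_b$ is primitive if and only if $b_m\ne0$. If $f\in\EM_d$ is irreducible, with root $x\in\mathbb F_{q^d}$, then
\begin{equation}\label{primes}
\chi_b(f^*)=e\Big(\Tr_{q^d}\sum_{i=1}^m\frac{[b_ix^i]}{p\,i}\Big).
\end{equation}
\end{lemma}
\begin{proof}
Modulo $t^{m+1}$, two lifts of $F$ differ by a factor $1+pK$ with $K\in t\Z_q[t]$. Since $p^j/j\in p\Z_p$ for all $j\ge1$, the coefficients of $\log(1+pK)$ lie in $p\Z_q$. So \eqref{chib} does not depend on the lift, and it is therefore a character.

Suppose $b\ne b'$, and let $j$ be the last index with $b_j\ne b'_j$. For $c\in\fq$, the series $-\log(1-[c]t^j)$ begins with $[c]t^j$, so
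\[
(\chi_b/\chi_{b'})(1-ct^j)=\psi\big((b_j-b'_j)c\big),
\]
where $\psi(y)=e(\Tr_q[y]/p)$ is a nontrivial additive character of $\fq$. Hence the map is injective, and by counting it is bijective. In the same way $\chi_b(1-ct^m)=\psi(b_mc)$, which gives the criterion for primitivity.

For \eqref{primes}, lift $f^*$ to $\prod_{j=0}^{d-1}(1-[x^{q^j}]t)$. Then $i\lambda_i$ is the trace of $[x^i]$ from $\Q_{q^d}$ to $\Q_q$.
\end{proof}

\subsection{The fourth moment}
The coefficient of $u$ in $L(u,\chi)$ is
\[
S(\chi)=\sum_{x\in\fq}\chi(1-xt),
\]
so $S(\chi)=-\sqrt q\,\tr\Theta_\chi$ for $\chi\ne1$.

\begin{lemma}\label{fourth}
$q^{-m}\sum_{\chi\ \mathrm{primitive}}|\tr\Theta_\chi|^4=2+O_m(1/q)$.
\end{lemma}
\begin{proof}
The sum $q^{-m}\sum_\chi|S(\chi)|^4$ over all characters counts the solutions of $(1-xt)(1-yt)=(1-x't)(1-y't)$ in $G$. As $m\ge2$, this is an equality of polynomials, and there are $2q^2-q$ solutions. The trivial character contributes $q^{4-m}\le1$. The other imprimitive characters contribute $O_m(q)$, by Theorem~\ref{weil}. Now divide by $q^2$.
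\end{proof}

\subsection{A sum of small valuation}
The $p$-adic valuation has a unique extension $v$ to the field generated by the $p$-power roots of unity. We normalize it by $v(p)=1$. By uniqueness, $v$ is invariant under complex conjugation. Its residue field is $\fp$, and $v(\zeta-1)=1/(p^{j-1}(p-1))$ when $\zeta$ has order $p^j>1$.

\begin{lemma}\label{val}
If $q=p$, there is a primitive character $\chi$ with $v(S(\chi))<\frac12$.
\end{lemma}
\begin{proof}
Let $\eta_i$ be the character $\chi_b$ with $b$ the $i$th unit vector. By \eqref{primes},
\[
\eta_i(1-xt)=\zeta_i^{[x]^i},\qquad\text{where }\zeta_i=e\Big(\frac1{p\,i}\Big).
\]
If $(p,m)=(2,4)$, take $\chi=\eta_4$, for which $S(\chi)=1+e(1/8)$ has valuation $\frac14$. We exclude this case from now on.

Choose indices $i_1,\dots,i_s$ from the following table, in which $w$ denotes the valuation of $\Pi=\prod_l(\zeta_{i_l}-1)$:
\[
\renewcommand{\arraystretch}{1.3}
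\begin{array}{c|c|c|c}
 &(i_1,\dots,i_s)&\text{order of }\zeta_{i_l}&w\\\hline
p=2&(4)&8&1/4\\
p=3&(3,3)&9&1/3\\
p\ge5&(4,2,\dots,2),\quad s=(p-3)/2&p&(p-3)/(2p-2)
\end{array}
\]
In each case $w<\frac12$, and $i_1+\dots+i_s$ is a positive multiple of $p-1$. Consider
\[
T=\sum_{x\in\fp}\eta_m(1-xt)\prod_{l=1}^s\big(\eta_{i_l}(1-xt)-1\big).
\]
A $p$-power root of unity $\zeta\ne1$ reduces to $1$ in the residue field, so $(\zeta^a-1)/(\zeta-1)=1+\zeta+\dots+\zeta^{a-1}$ reduces to $a$. Hence $T/\Pi$ is integral and reduces to
\[
\sum_{x\in\fp}x^{i_1+\dots+i_s}=-1 .
\]
Thus $v(T)=w$.

Expanding the product writes $T$ as a sum of terms $\pm S(\chi)$, with $\chi=\eta_m\prod_{l\in J}\eta_{i_l}$ and $J\subseteq\{1,\dots,s\}$. At least one term has valuation at most $w$, and it remains to check that all these characters are primitive. For $i<m$ we have $\eta_i(1-ct^m)=1$. So $\chi(1-ct^m)$ is $\psi(c)$ or, only when $m=4$, possibly $\psi(2c)$. In the latter case $p$ is odd, so $\chi$ is primitive either way.
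\end{proof}

\section{The matrix integral}

\subsection{Review of some general theorems}
Fix $p$ and a prime $\ell\ne p$, and identify $\overline\Q_\ell$ with $\C$. Let $B$ be the variety $\{b_m\ne0\}$ in $\A^m$ over $\fp$. By Lemma~\ref{param}, $B(\fq)$ indexes the primitive characters over $\fq$, for every $q=p^r$. The theorems below use only that $B$ is smooth and geometrically connected, of dimension $m$, and has an $\fp$-point.

A lisse sheaf on $B$ is the same as a continuous finite-dimensional $\ell$-adic representation of $\pi_1(B)$. We write $\geo$ for the geometric fundamental group, a normal subgroup of $\pi_1(B)$, and $\Fr_b\in\pi_1(B)$ for a geometric Frobenius element at $b\in B(\fq)$.

Let $\mathbb W_s$ be the scheme of Witt vectors of length $s$ over $\fp$. Thus $\mathbb W_s(\fq)=\Z_q/p^s\Z_q$, and $x\mapsto[x]=(x,0,\dots,0)$ is a morphism $\A^1\to\mathbb W_s$. The Lang torsor of its additive group gives the following.

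\begin{theorem}[{\cite[Sommes trig., \S1]{SGA}}]\label{lang}
There is a lisse sheaf of rank one and $p$-power order on $\mathbb W_s$ on which the Frobenius at each $y\in\mathbb W_s(\fq)$ acts by $e(\Tr_q(y)/p^s)$.
\end{theorem}

\begin{theorem}[Deligne; {\cite[\S2.1]{Laumon}}]\label{laumon}
Let $\LL$ be a lisse sheaf of rank one and $p$-power order on $B\times\A^1$, and let $\mathrm{pr}$ be the projection to $B$. Suppose that the restrictions $\LL_b$ to the fibres over closed points all have the same Swan conductor at $\infty$. Then the sheaves $R^i\mathrm{pr}_!\LL$, whose stalks are $H^i_c(\A^1_{\overline{\mathbb F}_p},\LL_b)$, are lisse.
\end{theorem}

\begin{theorem}[Deligne \cite{Deligne}]\label{deligne}
Let $W$ be a lisse sheaf on $B$ on which every $\Fr_b$ has eigenvalues of absolute value $1$. Then $\geo$ acts semisimply on $W$. Let $d$ be the dimension of its space of invariants, and let $\omega_1,\dots,\omega_d$ be the eigenvalues on that space of $\Fr_{b_0}$, for any $b_0\in B(\fp)$. Then for $q=p^r$,
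\[
\frac1{q^m}\sum_{b\in B(\fq)}\tr(\Fr_b\,|\,W)=\omega_1^r+\dots+\omega_d^r+O_{B,W}(q^{-1/2}).
\]
\end{theorem}

Semisimplicity is \cite[3.4.1(iii)]{Deligne}. In the trace formula the main term comes from $H^{2m}_c$, and the other cohomology groups have weights at most $2m-1$ by \cite[\S3.3]{Deligne}.

\begin{theorem}[Dwork, Bombieri; see \cite{Bombieri,KatzBetti}]\label{bombieri}
Let $X\subseteq\A^a$ be defined over $\fp$ by $m$ equations of degree at most $k$. There are finitely many $\alpha_j\in\C$ and $c_j\in\Z$ such that $\#X(\mathbb F_{p^r})=\sum_jc_j\alpha_j^r$ for all $r\ge1$, with $\sum_j|c_j|$ bounded in terms of $a,m,k$ alone.
\end{theorem}

\subsection{The family and its monodromy}

\begin{lemma}\label{family}
There is a lisse sheaf $V$ of rank $N$ on $B$ such that
\[
\det(1-u\Fr_b\,|\,V)=L(u,\chi_b)
\]
for every $q=p^r$ and $b\in B(\fq)$.
\end{lemma}
\begin{proof}
Choose $s$ so that $p^{s-1}/i\in\Z_p$ for $1\le i\le m$. Let $\LL$ be the pullback of the sheaf of Theorem~\ref{lang} by the morphism
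\[
B\times\A^1\to\mathbb W_s,\qquad(b,x)\mapsto\sum_{i=1}^m\frac{p^{s-1}}i\,[b_ix^i].
\]
By \eqref{primes}, the $L$-function of $\LL_b$ has the same Euler product as $L(u,\chi_b)$. So the trace formula gives
\[
L(u,\chi_b)=\prod_{i=0}^2\det\big(1-u\Fr_b\,|\,H^i_c(\A^1_{\overline{\mathbb F}_p},\LL_b)\big)^{(-1)^{i+1}} .
\]
The left side has degree $N$ by Theorem~\ref{weil}, so $\LL_b$ has Euler characteristic $-N$. By the Grothendieck--Ogg--Shafarevich formula, this Euler characteristic is $1-\mathrm{Swan}_\infty(\LL_b)$. Thus the Swan conductor is $m$ for every $b$. In particular $\LL_b$ is geometrically nontrivial, so $H^2_c=0$; and $H^0_c=0$ since $\A^1$ is an affine curve. By Theorem~\ref{laumon} we may take $V=R^1\mathrm{pr}_!\LL$.
\end{proof}

The eigenvalues of $\Fr_b$ on $V$ are therefore those of $\sqrt q\,\Theta_{\chi_b}$. Let $\Gamma$ be the Zariski closure of the image of $\geo$ in $\PGL(V)$.

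\begin{proposition}\label{mono}
$\Gamma=\PGL(V)$.
\end{proposition}
\begin{proof}
On $\End V$ and on $\End(\End V)$ the eigenvalues of $\Fr_b$ have absolute value $1$. The traces are $|\tr\Theta_{\chi_b}|^2$ and $|\tr\Theta_{\chi_b}|^4$ respectively. Apply Theorem~\ref{deligne} to $\End(\End V)$. By Lemma~\ref{fourth}, $\omega_1^r+\dots+\omega_d^r\to2$ as $r\to\infty$. By Dirichlet's approximation theorem, all the $\omega_j^r$ tend to $1$ along some sequence $r\to\infty$. Hence $d=2$.

So the $\Gamma$-module $\End V=\C\oplus\mathfrak{sl}(V)$, which is semisimple by Theorem~\ref{deligne}, has a two-dimensional endomorphism algebra. It follows that $\mathfrak{sl}(V)$ is irreducible. This is the adjoint representation of $\PGL(V)$, and the Lie algebra of $\Gamma$ is a $\Gamma$-stable subspace of it. Thus either $\Gamma=\PGL(V)$ or $\Gamma$ is finite.

Suppose $\Gamma$ is finite. Take any $b\in B(\fp)$, and let $g$ be the image of $\Fr_b$ in $\PGL(V)$. Since $g$ normalizes the finite group $\Gamma$, some power $g^a$ with $a\geq1$ centralizes it. By Schur's lemma $g^a$ acts on $\mathfrak{sl}(V)$ as a scalar, and this scalar is $1$ because $g^a$ preserves the nonzero Lie bracket. So $g$ has finite order on $\End V$, and its trace $|S(\chi_b)|^2/p$ is an algebraic integer. Hence $v(S(\chi_b))\ge\frac12$ for every $b\in B(\fp)$, contradicting Lemma~\ref{val}.
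\end{proof}

\subsection{Proof of Theorem~\ref{main}(i)}\label{sec:proof}
Put
\[
R(q)=\frac{\Var(\EN_{d_k})}H-I_k(n;N).
\]

\subsubsection{Fixed characteristic}
Let $W=\End(\wedge^n(V^{\oplus k}))$, which is a representation of $\PGL(V)$. The eigenvalues of $\Fr_b$ on $W$ have absolute value $1$, and by \eqref{Phi} its trace is $|\Phi(\Theta_{\chi_b})|^2$. By Proposition~\ref{mono}, the invariants of $\geo$ in $W$ are the invariants of $\PGL(V)$. Frobenius therefore fixes them, and every $\omega_j$ in Theorem~\ref{deligne} equals $1$. Since $U(N)$ is Zariski dense in $\mathrm{GL}_N(\C)$, the space of invariants has dimension
\[
d=\int_{U(N)}|\Phi(U)|^2\,dU=I_k(n;N).
\]
Theorem~\ref{deligne} and \eqref{reduction} now give
\begin{equation}\label{fixedp}
R(p^r)\ll_{n,k,p}p^{-r/2}.
\end{equation}

\subsubsection{Removing the dependence on $p$}
There are $D=\binom{n+k-1}{k-1}$ ways to choose the degrees of $k$ monic polynomials whose product has degree $n$. So $\sum_{f\in\EM_n}d_k(f)=Dq^n$, and $\EN_{d_k}$ has mean $DH$. Its mean square is $q^{-m}Z(q)$, where $Z(q)$ counts the tuples of monic polynomials $(f_1,\dots,f_k,g_1,\dots,g_k)$ with
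\[
f_1\cdots f_k,\ g_1\cdots g_k\in\EM_n,\qquad\deg(f_1\cdots f_k-g_1\cdots g_k)\le h .
\]
Therefore
\[
R(q)=q^{-n}Z(q)-D^2q^{h+1}-I_k(n;N).
\]
For each of the $D^2$ choices of degrees, these tuples are the $\fq$-points of a subvariety of $\A^{2n}$ defined over $\fp$ by $m$ equations of degree at most $k$. Applying Theorem~\ref{bombieri} and collecting equal terms, we obtain
\[
R(p^r)=\sum_jc_j\beta_j^r\qquad(r\ge1).
\]
Here the $\beta_j$ are distinct and nonzero, the $c_j$ are nonzero, and $\sum_j|c_j|\le C$ for a constant $C$ depending only on $n$ and $k$.

By \eqref{fixedp}, the rational function
\[
\sum_{r\ge1}R(p^r)z^r=\sum_j\frac{c_j\beta_jz}{1-\beta_jz}
\]
has no pole in $|z|<\sqrt p$. Hence $|\beta_j|\le p^{-1/2}$ for every $j$, and so $|R(q)|\le C/\sqrt q$ for every prime power $q$. \qed

\end{document}
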